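# Complete control of the front velocity by Mexican-hat nonlocal feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which front velocities can be produced in the bistable Schlögl model by a Mexican-hat nonlocal coupling. For arbitrary excitatory and inhibitory ranges, we prove that every positive velocity occurs at some coupling strength $\sigma$, and that no other velocity does. Positive coupling yields all velocities below that of the uncontrolled front, and negative coupling yields all velocities above it. For strong negative coupling the front is unique and exponentially stable, and its velocity obeys an explicit square-root law. For positive coupling every front has velocity at most $C\sigma^{-1/4}$. The proofs need neither weak coupling nor a comparison principle.

## Introduction

Fronts are the simplest moving patterns of a bistable medium. They carry it from a metastable homogeneous state to the globally stable one, at a velocity fixed by reaction and diffusion [1,2]. Nonlocal coupling offers a way to change this velocity without changing the homogeneous states. It can also give fronts oscillatory tails and create localized structures [3,4].

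Siebert and Schöll [5] studied the Schlögl model with a Mexican-hat kernel, a difference of two Gaussians. Using linear stability analysis and simulations, they found that negative coupling accelerates the front, and that positive coupling decelerates it until Turing patterns or coexistence states appear. Their work does not establish the existence of the fronts, or say how large and how small the velocity can be made.

For nonnegative kernels, bistable fronts are well understood through the comparison principle [6,7], which fails for a Mexican hat. For sign-changing interactions, Bates, Chen and Chmaj obtained moving fronts close to the local limit, and standing fronts for wells of equal depth [8]. Waves invading an unstable state were constructed in [9]. The Conley–Floer theory of Bakker and van den Berg [10] forces fronts at every nonzero speed, but does not provide connections between two stable states. Such connections are known for fourth-order local equations in a restricted parameter range [11]. For a bistable equation with nonlocal competition, see [12].

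In this letter we show that the set of front velocities in the model of [5] is exactly $(0,\infty)$, and we describe both limits of strong coupling. To our knowledge these are the first results of this kind for a sign-changing kernel. We use a nonlocal Hamiltonian of the type introduced by Bakker and Scheel [13]. The idea that stationary solutions and their energy levels are the obstruction to bistable fronts appears in [11], and the continuation argument is classical [14,15]. The main new ingredients are the estimates for $\sigma\to\pm\infty$, which hold for all front profiles, monotonic or not.

## Model

The Schlögl model on the line is
$$\partial_tu=\partial_x^2u+F(u),\qquad F(u)=-u(u-\alpha)(u-1).$$
We fix $0<\alpha<1/2$; the case $1/2<\alpha<1$ follows by $u\to1-u$. The potential $W(u)=-\int_0^uF$ satisfies
$$W(0)=0,\qquad W(\alpha)>0,\qquad W(1)=-\Delta,\quad \Delta=\frac{1-2\alpha}{12}.$$

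We use three classical facts [2,16].

- Up to translation, the only front from $1$ to $0$ is $U_0(x)=(1+e^{x/\sqrt2})^{-1}$, with velocity $c_0=(1-2\alpha)/\sqrt2$.
- The operator $\partial_x^2+c_0\partial_x+F'(U_0)$ on $L^2$ has $0$ as an algebraically simple eigenvalue. The rest of its spectrum has real part bounded above by a negative constant.
- Every bounded solution of $u''+F(u)=0$ other than $u\equiv1$ takes values in $[0,u_1]$, where $u_1$ is the zero of $W$ in $(\alpha,1)$.

## Nonlocal feedback

With feedback the equation becomes
$$\partial_tu=\partial_x^2u+F(u)+\sigma\,G*u,\qquad G=g_a-g_b. \tag{1}$$
Here $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, $a=\rho_e^2/2$ and $b=\rho_i^2/2$, where $0<\rho_e<\rho_i$ are the excitatory and inhibitory ranges. The heat equation gives
$$G=-H'',\qquad H=\int_a^bg_t\,dt.$$
The function $H$ is even, decreasing on $(0,\infty)$, and has integral $b-a$.

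We write $\hat f(k)=\int fe^{-ikx}dx$. The operator $-\partial_x^2-\sigma G*$ and its symbol are both denoted by $m$:
$$m(k)=k^2-\sigma\hat G(k),\qquad \hat G(k)=e^{-ak^2}-e^{-bk^2}=k^2\hat H(k).$$
We set $D=1+|\sigma|(b-a)$, which for $\sigma\le0$ is the effective diffusion coefficient of long waves. The $L^2$ norm is $\|\cdot\|$. Constants $C$ may depend on $\alpha,a,b$, but not on $\sigma$ or on the front.

A *front* is a solution $u=U(x-ct)$ of (1) with $U(-\infty)=1$ and $U(+\infty)=0$. With $\psi=U'$, its profile satisfies
$$\psi'-\sigma H'*\psi+c\psi+F(U)=0,\qquad\text{that is,}\qquad mU=cU'+F(U). \tag{2}$$
The phase condition
$$\int\tanh(x)\,U'(x)^2\,dx=0 \tag{3}$$
selects exactly one translate when $U'\in L^2$, and its derivative under translation is nonzero. We call a front *nondegenerate* if $0$ is an algebraically simple eigenvalue of $L=-m+c\partial_x+F'(U)$.

## Stability analysis of the homogeneous steady states

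In a frame moving with velocity $c$, a mode $e^{\lambda t+ikx}$ about $u^*\in\{0,1\}$ has
$$\lambda=F'(u^*)-m(k)+ick.$$
The state $u^*=1$ becomes Turing unstable at
$$\sigma_T=\min_{k\ne0}\frac{k^2+1-\alpha}{\hat G(k)}>\sigma_0,\qquad \sigma_0=\frac1{b-a}=\frac{2}{\rho_i^2-\rho_e^2}.$$
If $c\ne0$, however, $\lambda$ never vanishes for real $k$. A Turing instability is therefore no obstacle to continuing a moving front.

**Lemma 1.** *Let $c>0$, and let $\mu$ be continuous with positive limits $\mu_\pm$ at $\pm\infty$. For every $\sigma$, the operator $m-c\partial_x+\mu:H^2\to L^2$ is Fredholm of index zero.*

*Proof.* Put $A=m-c\partial_x$. The operators $A+\mu_\pm$ are invertible, because their symbols have no real zeros and grow like $k^2$. Let $\chi$ be a smooth step from $1$ at $-\infty$ to $0$ at $+\infty$. The operators $[A,\chi]$, $(\mu-\mu_-)\chi$ and $(\mu-\mu_+)(1-\chi)$ are compact from $H^2$ to $L^2$. Hence
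$$\chi(A+\mu_-)^{-1}+(1-\chi)(A+\mu_+)^{-1}$$
is a right inverse modulo compact operators. Reversing the order of the factors gives a left inverse. Deforming $\mu$ linearly to a positive constant shows that the index is zero. ∎

## Front propagation

A bounded solution of (2) has bounded derivatives of all orders. Define
$$h(x)=W(U)-\tfrac12\psi^2-\sigma\iint_{y<x<z}H'(z-y)\psi(y)\psi(z)\,dy\,dz. \tag{4}$$
The derivative of the double integral is $-\psi\,(H'*\psi)$, so (2) gives $h'=c\psi^2$.

Suppose that $U$ has limits at $\pm\infty$, or that $\psi\in L^2$. Then $\psi,\psi'\to0$ at both ends, and so $F(U)\to0$. Thus $U$ tends to zeros of $F$, and
$$\int c\,\psi^2=W(U(+\infty))-W(U(-\infty)). \tag{5}$$

**Lemma 2.** *Every front has $c>0$, $h\le0$, $\psi\in H^2$ and $U-U_0\in H^2$. With $M=\sup|U|$ and $\Lambda=\sup|F'(U)|$,*
$$c\|\psi\|^2=\Delta,\qquad \|m\psi\|^2+c^2\|\psi'\|^2\le\Lambda^2\|\psi\|^2, \tag{6}$$
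$$M\le1+\sqrt{2|\sigma|},\qquad c^2\le\frac{\Delta\Lambda D}{2W(\alpha)}. \tag{7}$$

The first identity is used as an approximation in [5]; it is exact.

*Proof.* Equation (5) gives $c\|\psi\|^2=\Delta$. Hence $c>0$, and $h$ increases from $-\Delta$ to $0$. Differentiating (2) gives $(m-c\partial_x)\psi=F'(U)\psi$. This yields $\psi\in H^2$ and, by Plancherel's theorem, the inequality in (6). Then $F(U)\in L^2$ by (2), so $U-U_0\in L^2$.

If $M>1$, it is attained at a point where $U'=0$ and $UU''\le0$. Since $\int|G|\le2$, at that point $(U-\alpha)(U-1)\le2|\sigma|$. This bounds $M$.

Finally, evaluate $h\le0$ at a point where $U=\alpha$. Since $\int_0^\infty r|H'(r)|\,dr=(b-a)/2$,
$$W(\alpha)\le\tfrac D2\sup\psi^2\le\tfrac D2\|\psi\|\,\|\psi'\|\le\frac{D\Lambda\Delta}{2c^2}.\qquad∎$$

For strong negative coupling we use the variable $X=x/\sqrt D$. The velocity becomes $\gamma=c/\sqrt D$, the relations (6) keep their form, and the symbol becomes
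$$\tilde m(k)=\frac{k^2}{D}\Big(1+|\sigma|\hat H(k/\sqrt D)\Big),\qquad 0\le k^2-\tilde m(k)\le\min\{k^2,\,Ck^4/D\}. \tag{8}$$
The factor multiplying $k^2$ is the symbol of an approximate identity with Gaussian tails. So for each test function $\phi$, $\tilde m\phi\to-\phi''$ as $\sigma\to-\infty$, uniformly with any exponential weight. Moreover,
$$\tilde m(k)\to\infty\quad\text{as }|k|\to\infty\text{ and }\sigma\to-\infty\text{ jointly}. \tag{9}$$
Indeed, $\tilde m(k)\ge k^2/D$ always, and $\tilde m(k)/k^2$ stays bounded away from zero when $k/\sqrt D$ stays bounded.

**Lemma 3.** *Let $U_n$ be uniformly bounded fronts. In each of the following cases, after translation and passage to a subsequence, $U_n-U\to0$ for a front $U$.*

*(a) If $\sigma_n\to\sigma$ and $c_n\to c\in(0,\infty)$, the convergence is in $H^2$, and $U$ has parameters $(\sigma,c)$.*

*(b) If $\sigma_n\to-\infty$ and $\gamma_n\to\gamma\in(0,\infty)$, the convergence is in $H^1$ in the variable $X$, and $U=U_0$, $\gamma=c_0$.*

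*Proof.* We treat both cases together, writing $m_n$ and $c_n\to c$ for the symbols and velocities in the relevant variable. In both cases $|m_n|\le Ck^2$, with $C$ independent of $n$.

Fix $0<\delta<1-\alpha$, and translate so that $0$ is the first point where $|U_n-1|=\delta$. By (6) we may assume that $U_n\to U$ locally uniformly and $\psi_n\rightharpoonup\psi$ in $L^2$. The limit solves (2), with $\sigma=0$ in case (b). It is nonconstant and $U(-\infty)=1$. By (5) and weak lower semicontinuity,
$$0<W(U(+\infty))+\Delta=c\|\psi\|^2\le\Delta.$$
Since $W(\alpha)>0$, this forces $U(+\infty)=0$. Thus $U$ is a front and $\|\psi_n\|\to\|\psi\|$, so $\psi_n\to\psi$ strongly.

Using $|m_n|\le Ck^2$ and (6), we get
$$\|m_n(U_n-U)\|^2\le C\|m_n(\psi_n-\psi)\|\,\|\psi_n-\psi\|\to0.$$
Also $m_nU$ converges in $L^2$ by dominated convergence. Equation (2) now gives $F(U_n)\to F(U)$ in $L^2$. This convergence is also uniform, because $F(U_n)$ is bounded in $H^1$.

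Consequently, on each side of a large fixed interval, $U_n$ and $U$ stay near the same simple zero of $F$. There $|U_n-U|\le C|F(U_n)-F(U)|$, so $U_n-U\to0$ in $H^1$. In case (a), equation (2) upgrades this to $H^2$. ∎

Since $\psi_n\to\psi$ strongly, the translations may be chosen so that (3) holds.

## Acceleration of fronts

**Theorem 1.** *There is $\sigma_1<0$ such that for each $\sigma\le\sigma_1$ equation (1) has exactly one front up to translation. It is nondegenerate and exponentially stable in $H^1$, up to a shift. Its velocity is*
$$c=\frac{1-2\alpha}{\sqrt2}\sqrt{1+\frac{|\sigma|(\rho_i^2-\rho_e^2)}2}+O(|\sigma|^{-1/2}). \tag{10}$$

*Proof.* **Step 1: $\gamma$ is bounded above.** Consider any front with $\sigma\le0$. Put $\ell=\max\{c,\sqrt D\}$ and $\zeta(x)=\operatorname{sech}((x-x_0)/\ell)$, with $x_0$ arbitrary. We have
$$\int\zeta^2U\,mU=\langle\zeta U,m(\zeta U)\rangle-\int\zeta'^2U^2-\frac\sigma2\iint G(x-y)(\zeta(x)-\zeta(y))^2U(x)U(y).$$
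Since $|\zeta'|\le\zeta/\ell$ and $\ell\ge1$,
$$(\zeta(x)-\zeta(y))^2\le4\ell^{-2}\sinh^2\!\big(\tfrac{x-y}2\big)\,\zeta(x)\zeta(y).$$
The last two terms of the identity are therefore bounded in modulus by $C\int\zeta^2U^2$. So is $c\int\zeta^2UU'=-c\int\zeta\zeta'U^2$. Multiplying (2) by $\zeta^2U$, and using $UF(U)+CU^2\le C'-U^4/2$, we obtain
$$\langle\zeta U,m(\zeta U)\rangle+\tfrac12\int\zeta^2U^4\le C\ell. \tag{11}$$

As $m\ge0$, every interval of length $\ell$ contains a point where $|U|\le C$. By (6),
$$M\le C+\sqrt{\Delta\ell/c}. \tag{12}$$
If $c\ge\sqrt D$, this bounds $M$ and $\Lambda$, and (7) gives $c\le C\sqrt D$. Hence $\gamma\le C$ in all cases.

**Step 2: $\gamma$ is bounded away from zero.** Suppose that $\sigma_n\to-\infty$ and $\gamma_n\to0$. Then $\ell=\sqrt D$ for large $n$. In the variable $X$, translate the fronts so that
$$\int_0^1U_n\,dX=\frac{1+u_1}2.$$
By (11), the $U_n$ are bounded in $L^4$ on unit intervals, uniformly in position. By (9) and (11), the $L^2$ mass of $\widehat{\zeta U_n}$ in $|k|>K$ is small when $K$ and $n$ are large. A subsequence therefore converges in $L^2_{\rm loc}$, and hence in $L^3_{\rm loc}$.

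The limit solves $U''+F(U)=0$. It inherits the uniform local $L^4$ bound, so it is bounded by the equation. Its mean over $[0,1]$ lies strictly between $u_1$ and $1$, which is impossible.

By (12) and Lemma 3(b), all fronts thus approach $(U_0,c_0)$ in the rescaled variables as $\sigma\to-\infty$.

**Step 3: existence and uniqueness.** Write $U=U_0+v$ in the variable $X$. Equation (2) becomes
$$v-(1+\tilde m-\gamma\partial_X)^{-1}\big[v+F(U_0+v)+\gamma U_0'-\tilde mU_0\big]=0.$$
Together with (3), this defines a map $\Phi_\sigma$ near $(v,\gamma)=(0,c_0)$, with values in $H^1\times\mathbb R$.

The multiplier $(1+\tilde m-i\gamma k)^{-1}$ and its $\gamma$-derivative are bounded by $C/(1+|k|)$. By (8) they converge locally uniformly in $k$, and hence uniformly. So $\Phi_\sigma$ converges in $C^1$ to the corresponding map for the local equation. The derivative of that map at $(0,c_0)$ is invertible, because $U_0$ is nondegenerate. Also $\Phi_\sigma(0,c_0)=O(1/D)$ by (8).

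The contraction principle gives exactly one zero in a fixed neighbourhood of $(0,c_0)$, at distance $O(1/D)$. By Step 2 there are no other fronts. This proves uniqueness and (10).

**Step 4: stability.** Let $\mathcal R(\lambda)=(\lambda+1+\tilde m-\gamma\partial_X)^{-1}$, so that
$$\lambda-L=\mathcal R(\lambda)^{-1}\big[I-\mathcal R(\lambda)(1+F'(U))\big].$$
For $\operatorname{Re}\lambda\ge-1/2$, the symbol of $\mathcal R(\lambda)$ is bounded by $(1/2+\tilde m)^{-1}$. By (8) and (9), both $\mathcal R(\lambda)$ and the bracket converge in operator norm to their local counterparts, uniformly in this half-plane.

For small $r>0$, the local bracket has a uniformly bounded inverse on $\{\operatorname{Re}\lambda\ge-r,\ |\lambda|\ge r/2\}$. This set is therefore free of spectrum of $L$ for large $-\sigma$. The spectral projection for $|\lambda|<r/2$ converges in norm, so it has rank one. It belongs to the translation eigenvalue $0$.

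Since $L$ is sectorial, a simple translation eigenvalue and a spectral gap imply exponential stability with asymptotic phase [16, Ch. 5]. ∎

## Suppression of fronts

For large positive $\sigma$ the effective diffusion coefficient is negative, and long waves contribute positively to $h$. A front must cross $u=\alpha$, where $W>0$, while keeping $h\le0$. It can do so only if $\|\psi\|$ is large, which by (6) makes it slow.

**Theorem 2.** *Every front with $\sigma>0$ satisfies $c\le C\sigma^{-1/4}$.*

*Proof.* For bounded $\sigma$ this follows from (7). Put $N=\|\psi\|^2=\Delta/c$. If the claim fails, there is a sequence of fronts with $\sigma\to\infty$ and $N=o(\sigma^{1/4})$.

**Step 1: a spectral bound.** Let $\omega=1+\sigma\hat G$. If $ak^2\ge\log\sigma$, then $\sigma\hat G\le1$. Otherwise $\sigma\hat G=k^2-m\le a^{-1}\log\sigma+|m|$. Using (6) and $\Lambda\le CM^2$, we get
$$\int\omega|\hat\psi|^2\le C(\log\sigma+M^2)N. \tag{13}$$

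**Step 2: averaging $h$.** Fix a Schwartz function $\eta\ge0$ with integral one and $\hat\eta$ compactly supported. Constants may now depend on $\eta$. Let $\eta_\sigma(x)=\sigma^{-1/2}\eta(x/\sqrt\sigma-X_0)$, with $X_0$ arbitrary. Inserting the Fourier representation of $\eta_\sigma$ into (4) gives
$$\int\eta_\sigma h=\int\eta_\sigma\big(W(U)-\tfrac12\psi^2\big)+\frac\sigma{8\pi^2}\iint\hat\eta_\sigma(k-k')\,Q(k,k')\,\overline{\hat\psi(k)}\hat\psi(k')\,dk\,dk',$$
where
$$Q(k,k')=\frac{q(k)-q(k')}{k-k'},\qquad q(k)=k\hat H(k).$$

Split $Q=(b-a)e^{-bk^2}e^{-bk'^2}+Z$. With $V=g_b*U$, the first part contributes $\frac{\sigma(b-a)}2\int\eta_\sigma V'^2$.

To estimate $Z$, note that only $|k-k'|\le C/\sqrt\sigma$ matters. For some $\xi$ between $k$ and $k'$,
$$Q=q'(\xi)=\int_a^b(1-2t\xi^2)e^{-t\xi^2}dt.$$
This equals $b-a+O(\xi^2)$ and is bounded in modulus by $Ce^{-a\xi^2}$. For large $\sigma$ it follows that
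$$|Z|\le\begin{cases}C(k^2+1/\sigma),&|k|\le1,\\ Ce^{-ak^2},&1\le|k|\le\sqrt\sigma,\\ Ce^{-a\sigma/4},&|k|\ge\sqrt\sigma.\end{cases}$$
In each case $\sigma|Z|\le C\omega(k)$. By symmetry, $\sigma|Z|\le C\sqrt{\omega(k)\omega(k')}$.

Put
$$\varepsilon=\sigma^{-1/2}(\log\sigma+M^2)N.$$
Since $\int|\hat\eta_\sigma|\le C/\sqrt\sigma$, Young's inequality and (13) bound the contribution of $Z$ by $C\varepsilon$. The same bound holds for $\int\eta_\sigma\psi^2$. In the variable $X=x/\sqrt\sigma$, the inequality $h\le0$ therefore implies
$$\int\eta(X-X_0)\Big[W(U)+\frac{b-a}2V_X^2\Big]dX\le C\varepsilon. \tag{14}$$

**Step 3: $\varepsilon\to0$.** The multiplier $(1-e^{-bk^2})/k$ is bounded and square integrable. Hence
$$\sup|U-V|^2\le CN,\qquad \int|U-V|^2dX\le CN/\sqrt\sigma. \tag{15}$$
Choose $\eta$ positive on $[-1,1]$. Since $W(u)\ge u^2-C$, (14) gives
$$\int_{|X-X_0|\le1}(U^2+V_X^2)\,dX\le C(1+\varepsilon)\quad\text{for all }X_0. \tag{16}$$
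Together with (15), this shows $M^2\le C(1+N+\varepsilon)$. Thus
$$\varepsilon\le C\sigma^{-1/2}N(\log\sigma+N+\varepsilon),$$
and $N=o(\sigma^{1/4})$ implies $\varepsilon\to0$.

**Step 4: contradiction.** Translate so that $V(0)=\alpha$. By (16), a subsequence of $V$ converges locally uniformly in $X$ to a continuous function $V_\infty$. By (15), we may assume that $U\to V_\infty$ almost everywhere. Fatou's lemma and (14) give $\int\eta\,W(V_\infty)\le0$ for every admissible $\eta$. Concentrating $\eta$ at the origin by dilation yields $W(\alpha)\le0$, which is false. ∎

## Control of the front velocity

**Theorem 3.** *Let $0<\alpha<1/2$ and $0<\rho_e<\rho_i$ be arbitrary. Every $c\in(0,c_0)$ is the velocity of a front for some $\sigma>0$. Every $c\in(c_0,\infty)$ is the velocity of a front for some $\sigma<0$. The set of all front velocities is exactly $(0,\infty)$, and it is covered by a single connected branch of fronts.*

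*Proof.* By Lemma 2, the fronts satisfying (3) form the zero set $\mathcal S$ of the smooth map
$$\mathcal F(\sigma,c,v)=\Big(-mU+cU'+F(U),\ \int\tanh(x)\,U'^2\Big),\qquad U=U_0+v,$$
from $\mathbb R\times(0,\infty)\times H^2$ to $L^2\times\mathbb R$. By Lemma 1, its derivative in $(c,v)$ is Fredholm of index zero. This derivative is invertible at a nondegenerate front.

Let $s$ be a coupling at which there is exactly one front, and suppose that this front is nondegenerate. Let $\mathcal C_s$ be its connected component in $\mathcal S\cap\{\sigma\ge s\}$. We claim that
$$\inf_{\mathcal C_s}c=0. \tag{17}$$

Suppose not. By Theorem 2, $\sigma$ is then bounded on $\mathcal C_s$, and by (7) so are $M$ and $c$. Lemma 3(a) shows that $\mathcal C_s$ is compact.

Smooth Fredholm maps between separable Banach spaces are locally proper, and their regular values are dense [14]. In particular $\mathcal S$ is locally compact. The compact component $\mathcal C_s$ therefore has a neighbourhood $\Omega$ in $\{\sigma\ge s\}$ such that $\mathcal F$ is proper on $\overline\Omega$ and has no zero on the relative boundary of $\Omega$.

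The preimage in $\Omega$ of a sufficiently small regular value is then a compact one-dimensional manifold with boundary in $\{\sigma=s\}$. By uniqueness and nondegeneracy at $s$, it has exactly one boundary point. Such a manifold always has an even number of boundary points, so (17) holds.

Take $s=0$. The component $\mathcal C_0$ contains the velocity $c_0$, and hence all velocities in $(0,c_0)$. These have $\sigma>0$, because $U_0$ is the only front at $\sigma=0$.

Now take $s=\sigma_1$. By the implicit function theorem, the fronts of Theorem 1 form a continuous arc. Let $\mathcal C$ be the union of this arc and $\mathcal C_{\sigma_1}$. It is connected, and by (10) and (17) it contains every positive velocity.

If $\sigma<0$ throughout $\mathcal C$, we are done. Otherwise $\mathcal C$ meets $\{\sigma=0\}$ in the single point $U_0$, so $\mathcal C\cap\{\sigma\le0\}$ is connected. This set contains the velocity $c_0$ and arbitrarily large velocities, hence all those in between. Velocities $c\le0$ are excluded by Lemma 2. ∎

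## Formation of stationary patterns

We finally examine the slow end of the branch. By a *coexistence state* we mean a bounded nonconstant stationary solution with $u(-\infty)=1$. This includes the states of the type labelled T+H in [5], when posed on the whole line.

**Theorem 4.** *(a) Suppose that fronts satisfy $c_n\to0$ and $\sigma_n\to\sigma<\sigma_T$. Then a subsequence of suitable translates converges locally uniformly to a coexistence state.*

*(b) If $\alpha\le0.42$, there is no coexistence state for $\sigma\le0$. The branch $\mathcal C$ then passes through $U_0$ and contains a front for every $\sigma\le0$.*

*(c) If $\alpha\le0.33$, the same statements hold for every $\sigma\le\sigma_0=2/(\rho_i^2-\rho_e^2)$.*

*Proof.* For (a), let $0$ be the first point where $|U_n-1|=\delta$, with $\delta$ small. By (7) and (2), a subsequence converges locally uniformly to a bounded stationary solution $u$. It satisfies $|u-1|\le\delta$ for $x\le0$, with equality at $0$.

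Any limit $\bar u$ of translates of $u$ towards $-\infty$ is stationary and has $\sup|\bar u-1|\le\delta$. For $\sigma<\sigma_T$, the function $(m(k)+1-\alpha)^{-1}$ belongs to $H^1$, so it is the Fourier transform of an integrable kernel. Hence
$$\sup|\bar u-1|\le C_\sigma\sup|\bar u-1|^2.$$
Choosing $\delta<1/C_\sigma$ forces $\bar u\equiv1$. Thus $u(-\infty)=1$.

For (b) and (c), let $u$ be a coexistence state and $\psi=u'$. Then $h\equiv-\Delta$. Put
$$d(k)=1-\sigma\hat H(k),\qquad I=[-R,R],\qquad p=\frac1{2\pi}\big|\widehat{1_I\psi}\big|^2.$$
Integrate (4) over $I$, and note that $xH'$ has Fourier transform $-(k\hat H)'$. Separately, multiply the stationary equation by $u-1$ and integrate by parts. This gives
$$2\int_I(W(u)+\Delta)=\int(kd)'\,p\,dk+B_1,\qquad \int_I(u-1)W'(u)=-\int d\,p\,dk+B_2.$$
The errors $B_j$ consist of endpoint terms and of interactions across the endpoints. They are bounded in $R$, and they tend to zero if $\psi\to0$ at both ends.

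Now $kd'=2\sigma\int_a^btk^2e^{-tk^2}dt$. For $\sigma\le0$ this is nonpositive. For $0\le\sigma\le\sigma_0$ it is at most $2d$, because $ye^{-y}\le1-e^{-y}$. So $(kd)'\le\theta d$, with $\theta=1$ in the first case and $\theta=3$ in the second. Adding $\theta$ times the second identity to the first, and writing $w=1-u$, we obtain
$$\int_Iw^2\Big[(1+\theta)(1-\alpha)-\big(\tfrac23+\theta\big)(2-\alpha)w+\big(\tfrac12+\theta\big)w^2\Big]dx\le B_1+\theta B_2.$$

The bracket has a positive minimum exactly when
$$\frac{\alpha^2}{1-\alpha}<\frac{2(3\theta+1)}{(3\theta+2)^2}.$$
The right side is $8/25$ for $\theta=1$ and $20/121$ for $\theta=3$, which covers the stated ranges of $\alpha$. Letting $R\to\infty$ shows that $w\in L^2$. Then $\psi\to0$ at both ends, so $B_j\to0$ and $w\equiv0$, a contradiction.

By (17), $\mathcal C$ contains fronts with $c_n\to0$ and $\sigma_n\ge\sigma_1$. Part (a) now gives $\liminf\sigma_n>0$ in case (b), and $\liminf\sigma_n>\sigma_0$ in case (c). Since $\mathcal C$ is connected and extends to $\sigma=-\infty$, it covers the stated couplings. ∎

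## Discussion and conclusion

Tuning the strength of a fixed Mexican-hat feedback produces a front of any prescribed positive velocity. This range is optimal, since the exact balance (6) forbids both standing and reversed fronts. The result needs no separation of the excitatory and inhibitory scales. Separation does lower the cost of acceleration: by (10), a large velocity $c$ is reached at
$$|\sigma|\sim\frac{4c^2}{(1-2\alpha)^2(\rho_i^2-\rho_e^2)}.$$
This agrees with the wider range of velocities observed in [5] for well-separated scales. For $\alpha=0.25$, $\rho_e=1$ and $\rho_i=2$, values used there, Theorem 4 gives a front at every $\sigma\le2/3$.

Several questions remain open. We have proved stability only for strong negative coupling, and slow fronts may be unstable. Theorem 2 forces the velocity to zero as $\sigma\to+\infty$, but does not decide whether fronts cease to exist at a finite coupling. The coexistence states of Theorem 4 have not been shown to be periodic on their nonuniform side. Finally, we do not know whether a front exists at every negative coupling when $\alpha$ is close to $1/2$; Theorems 1–3 hold without this restriction.
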